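\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slope}{|\partial^- f|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title{Weak contraction and uniqueness for gradient flows of tame convex functions in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a weak contraction estimate for gradient flows of semialgebraic convex functions in every finite-dimensional space with a smooth, strongly convex norm. Away from minimizers the flow is H\"older continuous of every exponent less than one, and an explicit modulus of continuity holds up to the minimizers. The constants depend on the function only through its algebraic complexity and its slope. Uniqueness of $p$-curves of maximal slope from points of finite slope follows for every $p$. The results hold in all polynomially bounded o-minimal structures. They extend to smooth Finsler manifolds, where they cover every maximum of finitely many smooth functions. The main step is to show that the velocity of a gradient curve has bounded variation up to an arbitrarily small power of a logarithm.
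\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this paper is to estimate the distance between two gradient curves of a nonsmooth convex function in a space that is not Riemannian.

Let $p\in(1,\infty)$, with conjugate exponent $q$. A locally absolutely continuous curve $u$ in a metric space is a \emph{$p$-curve of maximal slope} for $f$ if $f\circ u$ is finite and non-increasing and
\[
(f\circ u)'\le-\tfrac1p|u'|^p-\tfrac1q\slope^q(u)\quad\text{a.e.},
\]
where $|u'|$ is the metric speed and $\slope$ is the local slope \cite{AGS}. For $p=2$ we speak of a \emph{gradient curve}. Shimoyama \cite{Sh} showed that, for convex $f$, the curves for different exponents are reparametrizations of each other. Uniqueness is thus reduced to $p=2$. There it follows from the evolution variational inequality, whenever a flow satisfying that inequality exists \cite{MS}.

This route is closed in normed spaces, where the questions of uniqueness and contraction go back to \cite[p.~4]{AGS}. Ohta and Sturm \cite{OS} showed that contraction can fail. Ohta \cite{Oh} showed that it fails for every norm not induced by an inner product, already for the maximum of two linear functions. He pointed out that no quantitative estimate was known and that uniqueness itself was unclear, and he suggested looking for a scale invariant substitute such as $\|u(t)-v(t)\|\le C\|u(0)-v(0)\|$. Ohta and Zhao \cite{OZ} likewise ask for any weaker contraction estimate in normed spaces or Finsler manifolds.

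Related differential inclusions describe singular characteristics of Hamilton--Jacobi equations. For these, uniqueness has been proved in dimension two \cite{CC}, and under non-degeneracy conditions on the gradients of the smooth branches \cite{CH}. We obtain a weak contraction estimate in every dimension, with no non-degeneracy condition, for all tame convex functions.

\subsection*{Results}
Fix a polynomially bounded o-minimal expansion of the real field, and call its sets and functions \emph{definable} \cite{DM}. The reader may take this to mean semialgebraic, or globally subanalytic. A family of functions is definable if their epigraphs are fibres of a single definable set. An example is the family of all convex functions on $\R^n$ whose epigraph is described by at most $k$ polynomials of degree at most $k$.

\begin{dfn}[Minkowski norm]
A norm on $\R^n$ is a \emph{Minkowski norm} if $\|\cdot\|^2$ is $C^\infty$ with positive definite Hessian on $\R^n\setminus\{0\}$. It need not be definable.
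\end{dfn}

In the next two theorems, $\|\cdot\|$ is a Minkowski norm, $\mathcal F$ is a definable family of proper, lower semicontinuous, convex functions $\R^n\to(-\infty,\infty]$, and $\theta\in(0,1)$ is arbitrary. The constant $C$ depends only on these data.

\begin{thm}[Weak contraction]\label{thm:main}
Let $u,v$ be gradient curves of $f\in\mathcal F$. Put
\[
\sigma(t)=\max\{\slope(u(t)),\slope(v(t))\},
\]
and assume $\sigma(0)<\infty$. Let $t\ge0$, and let $d>0$ and $\Lambda$ satisfy $\|u(0)-v(0)\|\le d$ and $\Lambda\ge\max\{2d,t\sigma(0)\}$. If $\sigma(t)>0$, then
\begin{equation}\label{eq:main1}
\|u(t)-v(t)\|\le d\,\exp\Big(C\log\frac{2\sigma(0)}{\sigma(t)}\,\log^\theta\frac\Lambda d\Big).
\end{equation}
In all cases,
\begin{equation}\label{eq:main2}
\|u(t)-v(t)\|\le C\Lambda\exp\Big(-\log^{1-\theta}\frac\Lambda d\Big).
\end{equation}
\end{thm}

Both estimates are scale invariant. As long as $\sigma(0)/\sigma(t)$ stays bounded, \eqref{eq:main1} gives $\|u(t)-v(t)\|\le C_\alpha\Lambda^{1-\alpha}d^\alpha$ for every $\alpha\in(0,1)$. Theorem~\ref{thm:main} rests on the following regularity result. With $\theta=0$ it would say that $u'$ has bounded variation.

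\begin{thm}[Almost bounded variation of the velocity]\label{thm:reg}
Every gradient curve $u$ of $f\in\mathcal F$ satisfies, for $0<\eps\le T/2$,
\[
\int_0^{T-\eps}\|u'(t+\eps)-u'(t)\|\,dt\le C\,\slope(u(0))\,\eps\log^\theta\frac T\eps .
\]
\end{thm}

\begin{cor}[Uniqueness for all exponents]\label{cor:uniq}
Let $\R^n$ carry a Minkowski norm. Let $f$ be proper, lower semicontinuous and convex, and suppose that $f$ is definable or has subanalytic epigraph. If $\slope(u_0)<\infty$, then for every $p\in(1,\infty)$ exactly one $p$-curve of maximal slope on $[0,\infty)$ starts at $u_0$. If $f$ is real valued, this applies to every $u_0$.
\end{cor}

On manifolds we use a class of functions that is invariant under smooth changes of coordinates.

\begin{dfn}[Tame composite function]
A real function $f$ on a smooth manifold is \emph{tame composite} if locally $f=h\circ c$, where $c$ is a $C^\infty$ map into some $\R^m$ and $h\colon\R^m\to\R$ is convex and definable.
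\end{dfn}

Examples are the maximum of finitely many $C^\infty$ functions, the largest eigenvalue of a smooth field of symmetric matrices, and any real valued, locally semiconvex, subanalytic function on an analytic manifold.

\begin{thm}[Finsler manifolds]\label{thm:finsler}
Let $f$ be a tame composite function on a connected, reversible, strongly convex $C^\infty$ Finsler manifold. Let $p\in(1,\infty)$ and $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $u$ be a $p$-curve of maximal slope on $[0,T]$ along which $\slope$ does not vanish. There are $C,d_0>0$ such that every $p$-curve of maximal slope $v$ on $[0,T]$ with $\dist(u(0),v(0))\le d$, where $0<d\le d_0$, satisfies
\[
\sup_{t\le T}\dist(u(t),v(t))\le d\exp\big(C\log^\theta(1/d)\big).
\]
\item[(ii)] If $p\le2$, or if $f$ is geodesically convex, then two $p$-curves of maximal slope with the same initial point agree on their common domain.
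\end{enumerate}
\end{thm}

The restriction in (ii) is needed even for $f=-|x|^2/2$ in the Euclidean plane \cite[Section~5]{Sh}.

We do not obtain the Lipschitz bound suggested in \cite{Oh}. Nor do we treat arbitrary convex functions, initial points of infinite slope, or norms such as $\ell^p$, $p\ne2$, whose Hessian degenerates or blows up.

\subsection*{Plan of proofs}
The difference of two gradient curves is infinitesimally contracted in a scalar product that depends on their velocities. It therefore suffices to bound the variation of the velocities at a given resolution $\eps$. We do this with three facts.
\begin{enumerate}
\item[(i)] (Proposition~\ref{prop:poly}) Any time interval can be cut into $O(\eta^{-\theta})$ pieces, each of which has relative length at most $\eta$ or carries a polynomial within $\eta$ of $u'$.
\item[(ii)] (Lemma~\ref{lem:neck}) The oscillations of $u'$ on the dyadic intervals approaching a given time can be summed with an arbitrarily small power loss.
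\item[(iii)] (Lemma~\ref{lem:partition}) If one alternates (i) with suitably centred dyadic decompositions, the process stops after a number of rounds that does not depend on $\theta$ or on the precision.
\end{enumerate}

Several ideas are borrowed. The iteration behind (i) is modelled on Yomdin's reparametrization method \cite{Y87}. Fact (ii) uses his quantitative Sard theorem \cite{Y83}, together with a Lyapunov function for secants in the spirit of \cite{KMP}. The counting of non-conical scales in (iii) follows the philosophy of quantitative stratification \cite{CN}. We twice use the talweg argument of \cite{Ku,DD}. For recent work on the asymptotics of gradient trajectories of definable potentials, which is not used here, see \cite{DJK,NO}.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean norm, $B_r$ for the closed Euclidean ball of radius $r$ about $0$, and $\avg_I$ for the mean over an interval $I$. Partitions of intervals ignore endpoints.

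\subsection{Definable sets}
We use the following facts. For (D1), (D2) and (D4) see \cite{DM}, and for (D3) see \cite{LS}.
\begin{enumerate}
\item[(D1)] In a definable family, subsets of $\R$ have boundedly many components, and functions of one variable have boundedly many monotone $C^1$ pieces. Hence the total variation of a curve in a definable family is at most a constant times the diameter of its image.
\item[(D2)] Definable sets admit $C^k$ cell decompositions on whose cells given definable functions are $C^k$. Definable choice holds, also in families.
\item[(D3)] A Hausdorff limit of compact sets from one bounded definable family is definable.
\item[(D4)] A definable function $\phi\colon(0,1)\to\R$ satisfies $|\phi(\beta)|\le\beta^{-N}$ for some $N$ and all small $\beta$.
\end{enumerate}
We also use the chain rule for a finite convex function $h$ and an absolutely continuous curve $z$: at almost every time, $(h\circ z)'=\ip\zeta{z'}$ for \emph{all} $\zeta\in\partial h(z)$.

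\subsection{A doubly nonlinear equation}\label{sec:setting}
Until the end of Section~\ref{sec:osc} we fix:
\begin{itemize}
\item a definable family $\mathcal H$ of convex $1$-Lipschitz functions on $\R^m$;
\item a smooth map $c\colon\R^n\to\R^m$ whose derivatives of each positive order are bounded;
\item a smooth function $L(x,v)$ on $\R^n\times B_2$, bounded together with each of its derivatives, such that $D_v^2L$ is uniformly positive definite.
\end{itemize}
Put $J=D_vL$. A \emph{solution} is a $1$-Lipschitz curve $u\colon[0,T]\to\R^n$, with $T\le1$, such that for some $h\in\mathcal H$
\begin{equation}\label{eq:dne}
-J(u,u')\in Dc(u)^{\top}\partial h(c(u))\quad\text{a.e.}
\end{equation}
Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on $\mathcal H,c,L$ and $\theta$, but not on $h$ or $u$.

Write $f=h\circ c$ and $J_t=J(u(t),u'(t))$. Then $f+C|\cdot|^2$ is convex, and for a.e.\ $t$ and all $x$,
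\begin{equation}\label{eq:sub}
f(x)\ge f(u(t))-\ip{J_t}{x-u(t)}-C|x-u(t)|^2,\qquad (f\circ u)'(t)=-\ip{J_t}{u'(t)}.
\end{equation}
Let $\osc(I)$ be the essential diameter of $u'(I)$. Define $H(x,v)=\ip{J(x,v)}v-L(x,v)$ and
\[
D(t,s)=\frac{f(u(s))-f(u(t))+\ip{J_t}{u(s)-u(t)}}{|s-t|}.
\]
The next lemma is a quantitative form of the monotonicity of the slope.

\begin{lem}[Monotone energy]\label{lem:energy}
There is $C_0$ such that $e(t)=H(u(t),u'(t))-C_0t$ agrees a.e.\ with a non-increasing function. The measure $E=-e'$ on $(0,T)$ has mass $O(1)$. For a.e.\ $t$,
\begin{align}
\avg_{[t,s]}|u'-u'(t)|^2&\lesssim\avg_{[t,s]}(e(t)-e)&&(s>t),\label{eq:e1}\\
\avg_{[t,s]}(e(t)-e)&\le D(t,s)+C\osc([t,s])^2+C|s-t|&&(s>t),\label{eq:e2}\\
\avg_{[s,t]}(e-e(t))&\le D(t,s)+C|s-t|&&(s<t).\label{eq:e3}
\end{align}
Moreover, for $0\le a<b<b'\le T$,
\begin{equation}\label{eq:osc}
\osc([a,b])^2\lesssim\frac{b'-a}{b'-b}\,E((a,b')).
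\end{equation}
\end{lem}

\begin{proof}
Put $e_0=H(u,u')$ and
\[
K(t,r)=L(u(t),u'(r))-L(u(t),u'(t))-\ip{J_t}{u'(r)-u'(t)}.
\]
This is comparable to $|u'(r)-u'(t)|^2$. By \eqref{eq:sub},
\[
(f\circ u)'(r)+\ip{J_t}{u'(r)}=e_0(t)-e_0(r)-K(t,r)+O(|r-t|).
\]
Averaging over $r$ between $t$ and $s$ gives
\[
\operatorname{sign}(s-t)\,D(t,s)=\avg\big(e_0(t)-e_0-K(t,\cdot)\big)+O(|s-t|).
\]
Since $D(t,s)\ge-C|s-t|$, we get \eqref{eq:e1} for large $C_0$. The same identity gives \eqref{eq:e2} and \eqref{eq:e3}.

By \eqref{eq:e1}, the function $t\mapsto\avg_{[t,s]}e$ has non-positive derivative for every $s$. So a primitive of $e$ is concave. Finally, \eqref{eq:e1} with $s=b'$ bounds $|u'(t)-\avg_{[b,b']}u'|^2$ by the right side of \eqref{eq:osc}, for a.e.\ $t\in[a,b]$.
\end{proof}

\subsection{Conical scales}
For $x\in\R^n$ and $\rho>0$ put
\[
g_{x,\rho}(w)=\rho^{-1}\big[h(c(x)+\rho Dc(x)w)-h(c(x))\big].
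\]
These functions are convex, uniformly Lipschitz, and non-decreasing in $\rho$. They lie in a definable family, with $h$, $\rho$, the vector $c(x)$ and the bounded matrix $Dc(x)$ as parameters. For $w\in B_2$,
\begin{equation}\label{eq:blow}
\rho^{-1}[f(x+\rho w)-f(x)]=g_{x,\rho}(w)+O(\rho).
\end{equation}
The following lemma is the only place where (D4) is used.

\begin{lem}[Few non-conical scales]\label{lem:cone}
There is $N\ge1$ with the following property. For all $h$, $x$ and $\beta\in(0,\frac12]$ there is a set $\Sigma(x,\beta)\supset[\beta,1]$, a union of at most $N$ intervals of the form $[a,\beta^{-N}a]$, such that
\[
0\le g_{x,2\rho}-g_{x,\rho}\le\beta\ \text{ on }B_2\qquad\text{for all }\rho\in(0,1]\setminus\Sigma(x,\beta).
\]
For a solution, a.e.\ $t$, and every $s\ne t$ with $|t-s|\notin\Sigma(u(s),\beta)$, we have $D(t,s)\le C\beta$.
\end{lem}

\begin{proof}
Let $m(\rho)=\max_{B_2}(g_{x,2\rho}-g_{x,\rho})$. The Lipschitz bound gives
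\[
m(\rho)^{n+1}\lesssim\int_{B_2}(g_{x,2\rho}-g_{x,\rho}).
\]
Telescoping, $\sum_{j\in\mathbb Z}m(2^j)^{n+1}\lesssim1$. Hence, for each $\beta$, the ratio of the endpoints of a component of $\{m>\beta\}$ is bounded uniformly over the definable family. The supremum of these ratios is a finite, monotone, definable function of $\beta$. By (D4) it is at most a power of $1/\beta$. The number of components is bounded by (D1). This proves the first assertion.

For the second, put $x=u(s)$, $\rho=|t-s|\le\beta$ and $w=(u(t)-x)/\rho$. Apply \eqref{eq:sub} at the point $x+2\rho w$ and use \eqref{eq:blow}. This gives $D(t,s)\le2(g_{x,2\rho}(w)-g_{x,\rho}(w))+C\rho$.
\end{proof}

\section{Polynomial approximation of solutions}
We magnify a solution around an approximating polynomial. The limit is a Euclidean gradient flow of a time-dependent definable convex function, and we first show that such a flow has few singular times.

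\begin{lem}[Countably many singular times]\label{lem:countable}
Let $U\subset\R$ be open and definable. Let $F\colon U\times\R^n\to(0,\infty]$ be definable, lower semicontinuous, and convex in the second variable. Let $y\colon U\to\R^n$ be locally absolutely continuous with $F(s,y(s))<\infty$ for all $s$. Suppose that
\begin{equation}\label{eq:vi}
\ip{y'}{y-w}\le F(s,w)-F(s,y)\quad\text{a.e.}
\end{equation}
for every continuous curve $w$ on a subinterval of $U$ with $F(s,w(s))<\infty$. Then, for each $k\ge1$, $y$ is $C^k$ outside a countable, relatively closed subset of $U$.
\end{lem}

\begin{proof}
Consider a definable $C^{k+1}$ submanifold $S\subset\{F<\infty\}$ on which $F$ is $C^{k+1}$ and the coordinate $s$ is a submersion. Let $S_s$ be its slices. At $(s,w)\in S$ there is a unique vector $X$ such that $(1,X)$ is tangent to $S$ and $X+\nabla_{S_s}F$ is normal to $S_s$. The field $X$ is definable and $C^k$. Define the convex function
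\[
G_{s,w}(z)=F(s,w+z)-F(s,w)+\ip Xz .
\]

If $G_{s,w}$ is negative at some $z$, then it is negative at a vector normal to $S_s$. Indeed, for small $\lambda>0$ choose $w+z_\lambda\in S_s$ near $w$ so that $z_\lambda$ and $-\lambda z$ have the same tangential component. The definition of $X$ gives $G_{s,w}(z_\lambda)=O(\lambda^2)$. By convexity, $G_{s,w}$ is negative at the normal vector $(\lambda z+z_\lambda)/2$.

Using (D2) and induction on the dimension, we partition $\{F<\infty\}$, apart from finitely many slices $\{s=\text{const}\}$, into finitely many such manifolds $S$, each of one of two types:
\begin{enumerate}
\item[(a)] $G_{s,w}\ge0$ for all $(s,w)\in S$;
\item[(b)] there is a $C^1$ field $\nu$ on $S$, normal to the slices, such that $G_{s,w}(\nu(s,w))$ is negative and continuous on $S$.
\end{enumerate}
At each stage of the induction we discard a set of smaller dimension. This does not change $X$ on the relatively open set that remains.

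Suppose $(s_0,y(s_0))\in S$. Let $w(s)$ be the integral curve of $X$ with $w(s_0)=y(s_0)$. Put $z=y-w$ and $G=G_{s,w(s)}$. In case (a), \eqref{eq:vi} gives $\frac12(|z|^2)'\le-G(z)\le0$. So $y=w$ is $C^k$ on an interval to the right of $s_0$.

In case (b), test \eqref{eq:vi} with $w+\lambda\nu$, where $\nu=\nu(s,w(s))$ and $0<\lambda\le1$:
\[
\tfrac12\big(|z-\lambda\nu|^2\big)'\le\lambda G(\nu)-G(z)-\lambda\ip{\nu'}{z-\lambda\nu}.
\]
Lower semicontinuity gives $\liminf_{s\to s_0}G(z)\ge0$. Hence there is $a>0$ such that, for each small $\lambda$, the right side is at most $-a\lambda$ for $s$ close to $s_0$. Fix a small $\lambda$ and integrate. For $s>s_0$ close to $s_0$,
\[
|z|^2-2\lambda\ip z\nu\le(C\lambda^2-2a\lambda)(s-s_0)<0.
\]
If $(s,y(s))\in S$, then $z$ joins two nearby points of $S_s$, so $|\ip z\nu|\le C|z|^2$. Here $C$ does not depend on $\lambda$, and we get a contradiction. Thus the graph of $y$ avoids $S$ on an interval to the right of $s_0$.

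A subset of $\R$ has only countably many points isolated from the right. So the graph of $y$ meets manifolds of type (b) at only countably many times. Apart from the finitely many discarded times, every other time near which $y$ fails to be $C^k$ is isolated from the right among such times.
\end{proof}

Fix $\theta\in(0,1)$ and an integer $r>1/\theta$. A \emph{box} for a solution $u$ is a triple $(I,\gamma,\kappa)$, where $I\subset[0,T]$ is an interval, $\gamma$ is a polynomial curve of degree at most $r$, $\kappa>0$, and
\begin{equation}\label{eq:box}
|u-\gamma|\le\kappa|I|\ \text{ on }I,\qquad\big(|I|+\operatorname{diam}\gamma'(I)\big)^r\le\kappa .
\end{equation}
Its \emph{size} is $\kappa|I|^2$. The second condition will let us replace $c$ and $J$ by Taylor polynomials. If $|I|,\osc(I)\le\kappa_0\le1$, then the affine interpolant of $u$ on $I$ gives a box with $\kappa=\kappa_0$. We call it the \emph{affine box}.

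\begin{lem}[Subdivision of boxes]\label{lem:box}
There are arbitrarily small $\kappa_0>0$ with the following property. If a box of size $A$ satisfies $\kappa,|I|,\osc(I)\le\kappa_0$, then $I$ has a finite partition into intervals carrying boxes $(I_i,\gamma_i,\kappa_i)$, of sizes $A_i$, such that
\[
\kappa_i\le\kappa_0,\qquad A_i\ge\kappa_0A,\qquad\sum_iA_i^\theta\le\tfrac12A^\theta .
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\kappa_0\to0$. We omit its index and pass to subsequences freely. The symbol $o(1)$ refers to this sequence and is uniform in all other variables.

\emph{Step 1: magnification.} Write $I=[t_0,t_0+\tau]$, $t=t_0+\tau s$, and
\[
y(s)=\frac{u(t)-\gamma(t)}{\kappa\tau}\in B_1 .
\]
By Markov's inequality, $\gamma'$ is within $O(\kappa_0)$ of $v_0=\avg_Iu'$ on $I$. We may assume that $D_v^2L(u(t_0),v_0)$ tends to a positive definite matrix $Q$. Let $\pi(t)$ be the Taylor polynomial of degree $r$ of $J$ at $(\gamma(t_0),\gamma'(t_0))$, evaluated at $(\gamma(t),\gamma'(t))$. By \eqref{eq:box}, $\pi=J(\gamma,\gamma')+O(\kappa^{1+1/r})$. Since $u'=\gamma'+\kappa y'$,
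\begin{equation}\label{eq:mom}
\xi:=\frac{J_t-\pi(t)}\kappa=Qy'+o(1)(1+|y'|).
\end{equation}
Let $c^0$ be the Taylor polynomial of degree $2r+1$ of $c$ at $u(t_0)$. For $w\in B_2\subset\R^n$ and $a\in B_1\subset\R^m$ put
\[
F(s,w,a)=\frac{h\big(c^0(\gamma(t)+\kappa\tau w)+\kappa^2\tau a\big)}{\kappa^2\tau}+\frac{\ip{\pi(t)}w}\kappa-\mu(s),
\]
where $\mu(s)$ is chosen so that $\min_{w,a}F(s,w,a)=1$. All these functions $F$ lie in one definable family. Each is Lipschitz, with constant $1$ in the variable $a$.

Since $\tau^r\le\kappa$, replacing $c^0$ by $c$ in the first term changes $F$ by $O(\tau)$. Therefore $F(s,\cdot,0)$ is within $o(1)$ of a convex function, and \eqref{eq:sub} gives, for a.e.\ $s$,
\begin{equation}\label{eq:avi}
\ip\xi{y-w}\le F(s,w,0)-F(s,y,0)+o(1)\qquad(w\in B_2).
\end{equation}

\emph{Step 2: compactness.} Given a subgradient $\zeta$ of $h$ at the point occurring in $F$, let $F_s$ and $F_w$ be the formal partial derivatives of $F$, computed with $\zeta$ in place of $\nabla h$. They are defined except at the finitely many $s$ where $\mu'$ does not exist. Along any absolutely continuous curve $(w(s),a(s))$,
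\begin{equation}\label{eq:chain}
\frac{dF}{ds}=F_s+\ip{F_w}{w'}+\ip\zeta{a'}\quad\text{a.e.}
\end{equation}
Let $m(s)$ be the supremum of $|F_s|/(F^{3/2}+|F_w|)$ over $w,a,\zeta$. Choose $w(s),a(s),\zeta(s)$ definably so that half of the supremum is attained. By \eqref{eq:chain},
\[
m/2\le2|(F^{-1/2})'|+|w'|+|a'|
\]
along this curve. So $\int_0^1m\lesssim1$ by (D1).

The set $\{m>M\}$ thus has boundedly many components, of total length $O(1/M)$. Fix $M$ large and let the endpoints of these components converge. We obtain finitely many closed intervals, possibly degenerate, the $\theta$-th powers of whose lengths sum to less than $1/8$. Let $U$ be their complement in $(0,1)$. On each compact subset of $U$ we eventually have $m\le M$ a.e.

Now take $w=y(s)$ and $a(s)=(c-c^0)(u(t))/(\kappa^2\tau)$, and take $\zeta$ from \eqref{eq:dne}. Then $a$ and $a'$ are $O(\tau)$, and $F_w=-\xi+o(1)$. Put $\phi(s)=F(s,y(s),a(s))$. By \eqref{eq:avi} and the choice of $\mu$, we have $\phi\lesssim1+|y'|$. Where $m\le M$, \eqref{eq:mom} and \eqref{eq:chain} give
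\[
\phi'\le C_M(1+|y'|)^{3/2}-c_1|y'|^2\le C_M'-c_2\big(|y'|^2+\phi^2\big),
\]
with $c_1,c_2>0$. Comparison with the Riccati equation bounds $\phi$ locally uniformly on $U$. Integration then bounds $y'$ in $L^2_{\rm loc}(U)$. So we may assume that $y\to y_\infty$ locally uniformly on $U$, and that $\xi\rightharpoonup Qy_\infty'$ weakly in $L^2_{\rm loc}(U)$.

\emph{Step 3: the limit equation.} We may assume that the compact sets
\[
Z=\{(s,w,z)\in[0,1]\times B_2\times[0,1]:z\le1/F(s,w,0)\}
\]
converge in the Hausdorff distance. By (D3), the limit $Z_\infty$ has the same form for a definable, lower semicontinuous function $F_\infty\ge1$. Set $F_\infty=\infty$ for $w\notin B_2$. The bound on $\phi$ gives $F_\infty(s,y_\infty(s))<\infty$ for all $s\in U$.

We claim that, along a subsequence, $Z_s\to(Z_\infty)_s$ for all but countably many $s$. For each point $q$ of a countable dense set, the functions $s\mapsto\dist(q,Z_s)$ have uniformly bounded variation by (D1). Apply Helly's theorem to their monotone parts and diagonalize. For $s$ outside a countable set, the values of these functions along any sequence of times tending to $s$ converge to a limit that is independent of that sequence. This proves the claim.

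For such $s$, the functions $F(s,\cdot,0)$ $\Gamma$-converge to $F_\infty(s,\cdot)$, which is therefore convex. By definability, convexity can fail for only finitely many $s$. We remove them from $U$.

Let $w_\infty$ be a continuous curve with $F_\infty(s,w_\infty(s))<\infty$. A measurable choice of nearest points in $Z_s$ gives measurable curves $w$ with $w\to w_\infty$ and $\limsup F(s,w,0)\le F_\infty(s,w_\infty)$ a.e. By Egorov's theorem, both hold uniformly outside sets of small measure. Integrate \eqref{eq:avi} over measurable subsets of the remaining set, and use weak convergence and Fatou's lemma. We obtain
\[
\ip{Qy_\infty'}{y_\infty-w_\infty}\le F_\infty(s,w_\infty)-F_\infty(s,y_\infty)\quad\text{a.e.}
\]
After a linear change of variables, Lemma~\ref{lem:countable} shows that $y_\infty$ is $C^{r+1}$ outside a countable, relatively closed subset of $U$.

\emph{Step 4: the partition.} The union of this countable set with $[0,1]\setminus U$ is compact. Cover it by finitely many disjoint, relatively open intervals whose lengths $\tau_i$ satisfy $\sum\tau_i^\theta\le1/4$. On the corresponding intervals $I_i\subset I$, use the box $(I_i,\gamma,\kappa/\tau_i)$ if $\kappa/\tau_i\le\kappa_0$, and the affine box otherwise. In both cases $\tau_i^2A\le A_i\le\tau_iA$.

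The rest of $[0,1]$ consists of finitely many compact intervals near which $y_\infty$ is $C^{r+1}$. Cut them into $O(1/\lambda)$ intervals of lengths $\tau_i\in[\lambda/2,\lambda]$. In this paragraph constants may depend on $y_\infty$ and on the cover. Let $P_i$ be the Taylor polynomial of degree $r$ of $y_\infty$ at a point of the $i$-th interval. For small fixed $\lambda$, we eventually have $|y-P_i|\le\tau_i^r$ there. Put
\[
\gamma_i(t)=\gamma(t)+\kappa\tau P_i(s),\qquad\kappa_i=\kappa\tau_i^{r-1}.
\]
By Markov's inequality, $|I_i|+\operatorname{diam}\gamma_i'(I_i)\le C\tau_i\kappa^{1/r}$. So \eqref{eq:box} holds when $\lambda$ is small. These boxes have $A_i=\tau_i^{r+1}A$. They contribute $O(\lambda^{(r+1)\theta-1})A^\theta$ to the sum, which is at most $A^\theta/4$ for small $\lambda$.

The numbers $\tau_i$ are now fixed, while $\kappa_0\to0$. So eventually $A_i\ge\kappa_0A$ for all $i$, a contradiction.
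\end{proof}

Call an interval \emph{$\eta$-regular} if, on it, $|u'-P|\le\eta$ a.e.\ for some polynomial curve $P$ of degree at most $r$.

\begin{prop}[Few irregular intervals]\label{prop:poly}
For every $\theta\in(0,1)$ there is a degree $r$ with the following property. For every solution, every interval $I\subset[0,T]$ and every $\eta\in(0,\frac12]$, there is a partition of $I$ into $O(\eta^{-\theta})$ intervals, each of which is $\eta$-regular or has length at most $\eta|I|$.
\end{prop}

\begin{proof}
Fix a small $\kappa_0$ as in Lemma~\ref{lem:box}, and let $\lambda$ be a small constant times $\eta$. Cut $I$ into $O(1)$ intervals of length at most $\kappa_0$ whose interiors have $E$-measure at most a small constant times $\kappa_0^2$. Decompose each dyadically towards its right endpoint, stopping at length $\lambda|I|$. Apart from $O(1)$ short remainders, this gives $O(\log(1/\lambda))$ intervals. By \eqref{eq:osc} they satisfy $\osc\le\kappa_0$, so they carry affine boxes.

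Apply Lemma~\ref{lem:box} repeatedly to all boxes of size greater than $\lambda^{10}|I|^2$. Sizes decrease geometrically, so the process ends. The sum of the $\theta$-th powers of the sizes does not increase, and every new box has size at least $\kappa_0\lambda^{10}|I|^2$. We end with $O(\lambda^{-10\theta}\log(1/\lambda))$ boxes $(I',\gamma,\kappa)$. Each satisfies $|I'|\le\lambda|I|$ or $\kappa\le\lambda^8$.

Consider a box of the second kind, and measure lengths relative to $|I'|$. In these units $\gamma'$ and $\chi=H(\gamma,\gamma')-C_0t$ have Lipschitz constant $O(1)$. On each subinterval of length $\lambda^6$, the mean of $u'$ is $\gamma'+O(\lambda^2)$.

Every subinterval of length $\lambda^2$ contains one of length $2\lambda^6$ whose interior has $E$-measure $O(\lambda^4)$. On the first half of the latter, \eqref{eq:osc} gives $u'=\gamma'+O(\lambda^2)$, and hence $e=\chi+O(\lambda^2)$. As $e$ is monotone, it follows that $e=\chi+O(\lambda^2)$ at all points at distance at least $\lambda^2$ from the ends of $I'$.

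In that region, every interval of length $2\lambda^6$ has $E$-measure $O(\lambda^2)$. A second use of \eqref{eq:osc} gives $u'=\gamma'+O(\lambda)$ a.e.\ at distance at least $3\lambda^2$ from the ends. So $I'$ splits into an $\eta$-regular interval and two short ones. Replacing $\theta$ by $\theta/11$ finishes the proof.
\end{proof}

\section{Oscillation bounds for the velocity}\label{sec:osc}
For a function $a$ on $[0,T]$ put
\[
[a]_\eps=\frac1\eps\int_0^{T-\eps}|a(t+\eps)-a(t)|\,dt,
\]
with $[a]_\eps=0$ if $\eps\ge T$. This section proves the following estimate.

\begin{prop}\label{prop:var}
For every $\theta\in(0,1)$, all solutions satisfy $[u']_\eps\lesssim\log^\theta(1/\eps)$ for $0<\eps\le\frac12$.
\end{prop}

Fix $\eps$ and put $\ell=\log(1/\eps)$. Since $[u']_\eps\le2/\eps$, we may assume that $\ell$ is large. To account for jumps at endpoints, let $\osc^*(I)$ be the infimum of $\osc$ over the neighbourhoods of $\bar I$ in $[0,T]$. The \emph{windows} of $[a,b]$ are the intervals
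\[
W_j=[b-\rho_j,b-\rho_j/2],\qquad\rho_j=2^{-j}(b-a)>\eps,\quad j\ge0 .
\]
There are $O(\ell)$ of them. They cover $[a,b]$ except for a remainder of length at most $\eps$.

\begin{lem}[Summation over windows]\label{lem:neck}
For $\theta\in(0,1)$ and $0<\delta\le1/\ell$, the windows of $I=[a,b]$ satisfy
\[
\sum_j\osc^*(W_j)\lesssim\delta^{-\theta}\big(\osc^*(I)+\delta\big).
\]
\end{lem}

\begin{proof}
Put $\omega=\osc^*(I)+\delta$, $x=u(b)$, $\beta=\delta^9$ and $\Sigma=\Sigma(x,\beta)$. For $t=b-\rho\in I$ define
\[
Y(\rho)=\avg_{[t,b]}u',\qquad\bar e(\rho)=\avg_{[t,b]}e,\qquad\lambda(\rho)^2=e(t)-\bar e(\rho)=\rho\,\bar e'(\rho),
\]
with $\lambda\ge0$. Monotonicity gives $E((b-\rho,b-\rho/10))\le10\lambda(\rho)^2$. So \eqref{eq:osc} yields $\osc^*(W_j)\lesssim\lambda(\rho)$ for $j\ge1$ and a.e.\ $\rho\in(\rho_j,2\rho_j)$.

There are $O(\log(1/\delta))$ indices $j$ such that $j=0$ or $[\rho_j,2\rho_j]$ meets $\Sigma$. Each contributes at most $\omega$. It therefore suffices to prove
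\begin{equation}\label{eq:goal}
\int_\Gamma\lambda(\rho)\frac{d\rho}\rho\lesssim\delta^{-\theta}\omega
\end{equation}
for each of the $O(1)$ components $\Gamma$ of $[\eps,|I|]\setminus\Sigma$. On $\Gamma$ we have $\rho\le\beta$. By \eqref{eq:e2} and Lemma~\ref{lem:cone}, we also have $\lambda\lesssim\omega$ there.

\emph{Step 1: $\bar e$ is close to an almost critical value.} Fix $\rho_*\in\Gamma$ and put
\[
g(w)=g_{x,\rho_*}(-w),\qquad\Phi(w)=g(w)-L(x,w)-C_0b .
\]
By Lemma~\ref{lem:cone} and \eqref{eq:blow}, and since $\beta\ell\le\delta^8$,
\[
\rho^{-1}[f(x-\rho w)-f(x)]=g(w)+O(\delta^8)\qquad(\rho\in\Gamma,\ w\in B_2).
\]
At $w=Y$, the left side is the mean over $[t,b]$ of $-(f\circ u)'=H(u,u')+L(u,u')$. By \eqref{eq:e1}, the mean of $|u'-Y|^2$ is $O(\lambda^2)$, and $|u'(t)-Y|\lesssim\lambda$. Hence
\[
\Phi(Y)=\bar e+O(\lambda^2+\delta^8),\qquad J_t=J(x,Y)+O(\lambda+\delta^8).
\]
By \eqref{eq:sub}, $g(w)\ge g(Y)+\ip{J_t}{w-Y}-C\delta^8$ on $B_2$. Let $\hat Y$ minimize $g(w)-\ip{J_t}w+|w-Y|^2$ over $B_2$. Then $|\hat Y-Y|\lesssim\delta^4$. So $\hat Y$ is an interior point, and $\partial g(\hat Y)$ contains a vector within $O(\delta^4)$ of $J_t$. Thus, whenever $\lambda(\rho)\le\mu$ and $\mu\ge\delta^2$,
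\begin{equation}\label{eq:crit}
\bar e(\rho)=\Phi(\hat Y)+O(\mu^2),\qquad\dist\big(J(x,\hat Y),\partial g(\hat Y)\big)\lesssim\mu .
\end{equation}
The points $\hat Y$ lie in a set of diameter $O(\omega)$.

\emph{Step 2: there are few such values.} Let $k$ be a large integer and let $\delta^2\le\mu\lesssim\omega$. Cover the points $\hat Y$ by $O(\delta^{-4n/k})$ balls, centred at such points, of radius $O(\min\{\omega,\delta^{4/k}\})$. On each ball replace $L(x,\cdot)$ by its Taylor polynomial of degree $k$. This changes values and gradients by $O(\delta^4)$, and it turns $\Phi$ into a member $\Phi^0$ of a definable family.

Let $V$ be the set of values of $\Phi^0$ at those points of the ball where $\Phi^0$ has a subgradient of norm at most $C\mu$. For each $z\in V$ choose definably such a point $w(z)$ with $\Phi^0(w(z))=z$. The chain rule gives $1\le C\mu|w'(z)|$ a.e.\ on $V$. By (D1), $V$ has measure $O(\mu\omega)$ and $O(1)$ components. Its $O(\mu^2)$-neighbourhood therefore also has measure $O(\mu\omega)$.

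Since $\bar e$ is monotone and locally absolutely continuous, \eqref{eq:crit} now gives
\[
\int_{\Gamma\cap\{\lambda\le\mu\}}\lambda^2\frac{d\rho}\rho=\big|\bar e(\Gamma\cap\{\lambda\le\mu\})\big|\lesssim\delta^{-4n/k}\mu\omega .
\]
So the set $\{\mu/2<\lambda\le\mu\}$ contributes $O(\delta^{-4n/k}\omega)$ to \eqref{eq:goal}. There are $O(\log(1/\delta))$ relevant dyadic values of $\mu$. The set $\{\lambda\le\delta^2\}$ contributes at most $\delta^2\ell\le\omega$. Choosing $k>4n/\theta$ proves \eqref{eq:goal}.
\end{proof}

Put $\delta_0=\ell^{-2N-4}$, with $N$ from Lemma~\ref{lem:cone}. It is essential that $N$ does not depend on $\theta$.

\begin{lem}[Partition of bounded depth]\label{lem:partition}
For every $\theta\in(0,\frac14]$ there is a degree $r$ with the following property. For each $\delta\in(0,\delta_0]$ there is a partition $\mathcal P_\delta$ of $[0,T]$ into intervals that are $\delta$-regular or have length at most $\eps$, such that
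\[
\#\mathcal P_\delta\lesssim\delta^{-3/4},\qquad\sum_{I\in\mathcal P_\delta}\osc^*(I)\lesssim\delta^{-\theta}.
\]
\end{lem}

\begin{proof}
Put $\beta=\delta^5$ and $\eta=\delta^{5N+1}$. Intervals of length at most $\eps$ are always put into $\mathcal P_\delta$. Starting from $[0,T]$, we subdivide a longer interval $I=[a,b]$ as follows.

Let $t_*$ be the largest $t\in I$ with $E([t,b])\ge\delta^3$, and let $t_*=a$ if there is none. Split both $[a,t_*]$ and $[t_*,b]$ into windows and a remainder. Since $E((t_*,b))\le\delta^3$, the windows of $[t_*,b]$ are $\delta$-regular by \eqref{eq:osc}. We put them into $\mathcal P_\delta$. To each window $W$ of $[a,t_*]$ we apply Proposition~\ref{prop:poly} with parameter $\eta$. The regular pieces go into $\mathcal P_\delta$. The others have length at most $\eta|W|$ and pass to the next round.

\emph{There are at most $N+2$ rounds.} Suppose that $I_0\supset I_1\supset\dots\supset I_k$ enter successive rounds, and fix $s\in I_k$. For $j<k$, the interval $I_{j+1}$ lies in a window $W$ of the left part $[a,t_*]$ of $I_j=[a,b]$. In particular $E([t_*,b])\ge\delta^3$ and $t_*-s\ge|W|>\eps/2$. A dyadic decomposition into $O(\ell)$ pieces gives $d_j\in[|W|,|I_j|]$ with
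\[
E([s+d_j,s+2d_j])\gtrsim\delta^3/\ell\ge\delta^4 .
\]
Note that $d_j\le T-s$, and that $d_{j+1}\le|I_{j+1}|\le\eta d_j$ when $j+1<k$.

Suppose that $4d_j\le T-s$ and that $[3d_j,4d_j]$ misses $\Sigma(u(s),\beta)$. For a.e.\ $t\in s+[3d_j,4d_j]$, \eqref{eq:e3} and Lemma~\ref{lem:cone} then give
\[
\tfrac14E([s+d_j,s+2d_j])\le\avg_{[s,t]}(e-e(t))\lesssim\delta^5 .
\]
This is impossible, as $\delta$ is small. So all the $d_j$ lie in a union of $N+1$ intervals, each with ratio of endpoints at most $4\beta^{-N}<1/\eta$. Each of these intervals contains at most one $d_j$. Hence $k\le N+1$.

\emph{Counting.} Let $\theta'=\theta/(N+2)$. Use Proposition~\ref{prop:poly} and Lemma~\ref{lem:neck} with sufficiently small exponents. Then one subdivision of $I$ produces $O(\ell\delta^{-\theta'})$ intervals, and the sum of their $\osc^*$ is $O(\delta^{-\theta'}(\osc^*(I)+\delta))$. The total number of intervals produced in all rounds is
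\[
O(\ell^{N+2}\delta^{-\theta})=O(\delta^{-3/4}).
\]
Iterating the oscillation bound, $\sum_{\mathcal P_\delta}\osc^*\lesssim\delta^{-\theta}(1+\delta\cdot\delta^{-3/4})\lesssim\delta^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Define $a_\delta$ to be $u'$ on the intervals of $\mathcal P_\delta$ of length at most $\eps$, and to be the approximating polynomial on the others. Then $|a_\delta-u'|\le\delta$ a.e.

We use three elementary facts. The seminorm $[a]_\eps$ is at most the total variation of $a$. The variation of a polynomial of degree at most $r$ on an interval is at most a constant times its oscillation there. Replacing $a$ by its mean on an interval of length at most $\eps$ changes $[a]_\eps$ by at most twice the oscillation of $a$ there.

Applied on $\mathcal P_{\delta_0}$, and on the common refinement of $\mathcal P_\delta$ and $\mathcal P_{\delta/2}$, these facts give
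\[
[a_{\delta_0}]_\eps\lesssim\sum_{I\in\mathcal P_{\delta_0}}(\osc^*(I)+\delta_0)\lesssim\delta_0^{-\theta},\qquad[a_\delta-a_{\delta/2}]_\eps\lesssim\delta\cdot\delta^{-3/4}.
\]
Summing over $\delta=2^{-j}\delta_0$, we get $[u']_\eps\lesssim\delta_0^{-\theta}=\ell^{(2N+4)\theta}$. Since $\theta$ is arbitrarily small, the proposition follows.
\end{proof}

\section{Proofs of main theorems}
We pass from regularity to stability by a Gronwall argument in a moving scalar product.

\begin{lem}[Moving scalar product]\label{lem:gronwall}
Let $T\le1$, $K\ge1$ and $\theta\in(0,1)$. Let $w\colon[0,T]\to\R^n$ be $K$-Lipschitz, and let $G(t)$ be measurable symmetric matrices with $K^{-1}\le G\le K$. Assume that $\ip{Gw'}w\le K|w|^2$ a.e., and that $[G]_\eps\le K\log^\theta(1/\eps)$ for all $\eps\in(0,\frac12]$. Then, with $C=C(K,n,\theta)$,
\[
\sup|w|\le(|w(0)|+\eps)\exp\big(C\log^\theta(1/\eps)\big)\qquad(0<\eps\le\tfrac12).
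\]
\end{lem}

\begin{proof}
Put $\ell=\log(1/\eps)$. We may assume $\eps<T$. On $[0,T-\eps]$ define $\hat G(t)=\avg_{[t,t+\eps]}G$. Then $\int|\hat G'|\le K\ell^\theta$ and
\[
\int|G-\hat G|\le\sup_{\eta\le\eps}\eta[G]_\eta\le C\eps\ell^\theta .
\]
The function $q=\ip{\hat Gw}w^{1/2}$ satisfies $q'\le C(1+|\hat G'|)q+C|G-\hat G|$ a.e. Gronwall's inequality gives the bound on $[0,T-\eps]$. On the remaining interval, $w$ changes by at most $K\eps$.
\end{proof}

Now let $\|\cdot\|$ be a Minkowski norm. Normalize the Euclidean norm so that $|\cdot|\le\|\cdot\|$, and put $J=D(\frac12\|\cdot\|^2)$. The map $J$ is Lipschitz and strongly monotone. Let $f$ be proper, lower semicontinuous and convex. A gradient curve on $[0,\infty)$ starts from every point where $f$ is finite \cite[Theorem~2.3.3, Corollary~2.4.10]{AGS}. Every gradient curve satisfies
\begin{equation}\label{eq:incl}
-J(u')\in\partial f(u),\qquad\|u'\|=\slope(u)\quad\text{a.e.}
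\end{equation}
by \cite[Section~1.4]{AGS}, and $\slope\circ u$ is non-increasing by \cite[Theorem~1.7]{Sh}.

For $\sigma,T>0$, the curve $u(T\,\cdot)/(\sigma T)$ is a gradient curve of $f(\sigma T\,\cdot)/(\sigma^2T)$. We enlarge $\mathcal F$ to a definable family that is closed under these rescalings.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that the initial slope is finite and positive. By scaling, let $T=1$ and $\slope(u(0))=1$.

Suppose first that $\|u'\|\ge\frac12$ a.e. We check that $u$ is a solution in the sense of Section~\ref{sec:setting}. Let $L$ be a regularized maximum of $\frac12\|v\|^2$ and $a(1+|v|^2)$, with $a>0$ small. It is smooth and strongly convex, and it equals $\frac12\|v\|^2$ for $\|v\|\ge\frac14$. Choose $K$ with $|J(v)|\le K$ for $\|v\|\le1$, and put
\[
\hat f(x)=\inf_y\{f(y)+K|x-y|\}.
\]
By \eqref{eq:incl}, $\hat f$ is finite and $-J(u')\in\partial\hat f(u)$ a.e. The finite envelopes of members of $\mathcal F$ form a definable family of convex $K$-Lipschitz functions. So Proposition~\ref{prop:var} applies, with $h=\hat f(\cdot/K)$ and $c(x)=Kx$.

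In general, let $I_j$ be the interval on which $\slope\circ u\in(2^{-j-1},2^{-j}]$. Rescale $I_j$, apply the first case, and add the contributions of its two endpoints. This gives $[u'1_{I_j}]_\eps\lesssim2^{-j}\log^\theta(1/\eps)$; the bound is trivial if $|I_j|<2\eps$. Now sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a locally Lipschitz, $0$-homogeneous map $G$ from $\R^{2n}\setminus\{0\}$ to the positive definite symmetric matrices such that
\[
G(a,b)(a-b)=J(a)-J(b).
\]
Indeed, where $|a-b|<|a|/2$ we can use $\int_0^1DJ(b+s(a-b))\,ds$. Where $a\ne b$ we can use
\[
\mathrm{Id}-\frac{z\otimes z}{|z|^2}+\frac{\zeta\otimes\zeta}{\ip\zeta z},\qquad z=a-b,\quad\zeta=J(a)-J(b).
\]
A homogeneous partition of unity joins the two. For $w=u-v$, \eqref{eq:incl} and the monotonicity of $\partial f$ give $\ip{G(u',v')w'}w\le0$ a.e.\ on $\{\sigma>0\}$.

The theorem is trivial if $\sigma(0)=0$. Otherwise put $\ell=\log(\Lambda/d)$. Consider an interval $(t_0,t_1)\subset[0,t]$ on which $\sigma\in(\sigma_*/2,\sigma_*]$, where $\sigma_*=2^{-j}\sigma(0)$. Rescale it to length $1$, and rescale $\sigma_*$ to $1$. Distances are then divided by $\sigma_*(t_1-t_0)\le\Lambda$.

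The pair $(u',v')$ now stays in a fixed compact subset of $\R^{2n}\setminus\{0\}$, on which $G$ is Lipschitz. By Theorem~\ref{thm:reg}, Lemma~\ref{lem:gronwall} applies to $G(u',v')$. Take $\eps=d/\Lambda$ and scale back:
\[
\|w(t_1)\|\le(\|w(t_0)\|+d)\exp(C\ell^\theta).
\]
Hence $\|w\|\le d\exp(C'k\ell^\theta)$ up to the end of the first $k$ dyadic ranges of $\sigma$. This proves \eqref{eq:main1}.

After these ranges, both speeds are at most $2^{-k}\sigma(0)$. So, for every $k$,
\[
\|w(t)\|\le\Lambda\exp(-\ell+C'k\ell^\theta)+2^{1-k}\Lambda .
\]
Use this with $\theta/2$ in place of $\theta$ and with $k=\lceil2\ell^{1-\theta}\rceil$. This gives \eqref{eq:main2}.
\end{proof}

\section{Uniqueness of $p$-curves of maximal slope}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
For definable $f$, letting $d\to0$ in \eqref{eq:main2} shows that the gradient curve from $u_0$ is unique.

Suppose instead that the epigraph of $f$ is subanalytic. Given two gradient curves from $u_0$ on $[0,T]$, choose a ball $B_R$ containing both in its interior. Redefine $f$ to be $\infty$ outside $B_R\cap\{f\le f(u_0)+1\}$. The new function is convex, lower semicontinuous and globally subanalytic, and its slope along the two curves is unchanged. So the curves coincide.

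For convex $f$, \cite[Corollary~1.5]{Sh} gives a bijection between the $2$-curves and the $p$-curves of maximal slope on $[0,\infty)$ starting from $u_0$. The assertion for all $p$ follows.
\end{proof}

\subsection{Application: Finsler manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}]
Work in a chart in which $f=h\circ c$. Let $\|\cdot\|_x$ be the Finsler norm, and put $\partial f(x)=Dc(x)^\top\partial h(c(x))$. The directional derivative of $f$ at $x$ is the support function of $\partial f(x)$. By the minimax theorem, $\slope(x)$ is the least dual norm of an element of $\partial f(x)$. In particular, the slope is locally bounded and lower semicontinuous.

Along a $p$-curve of maximal slope, apply the chain rule with this least element. The defining inequality forces equality in Young's inequality. With $L(x,v)=\|v\|_x^p/p$, this means
\[
-D_vL(u,u')\in\partial f(u),\qquad\|u'\|_u^{p-1}=\slope(u)\quad\text{a.e.}
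\]

(i) Near each point of $u([0,T])$ the slope lies between two positive constants. So does the speed of every $p$-curve of maximal slope there. Dilate the coordinates so that these speeds are at most $1$ in the Euclidean norm. Modify $L$ near $v=0$, and replace $h$ by a Lipschitz envelope, as in the proof of Theorem~\ref{thm:reg}. Extend $c$ and $L$ in the variable $x$ by composing with a smooth map of $\R^n$ into the chart that is the identity on a smaller ball and is constant outside a compact set. In that ball, all $p$-curves of maximal slope defined for time at most $1$ are solutions in the sense of Section~\ref{sec:setting}.

For two of them, put $w=u-v$ and
\[
G=\int_0^1D_v^2L(u,v'+sw')\,ds .
\]
Then $J(u,u')-J(v,v')=Gw'+O(|w|)$. So \eqref{eq:sub} gives $\ip{Gw'}w\le C|w|^2$. Since $G$ is a Lipschitz function of $(u,u',v')$, Proposition~\ref{prop:var} and Lemma~\ref{lem:gronwall} give the desired estimate on short time intervals. Finitely many such intervals cover $[0,T]$. If $d_0$ is small, the estimate on each interval keeps $v$ in the next chart. Composing the estimates proves (i).

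(ii) Suppose that two curves agree up to time $t_0$, when they are at $x$. If $\slope(x)>0$, they agree slightly longer by (i). If $\slope(x)=0$, we argue as in \cite[Proposition~3.1]{Sh}. Near $x$ we have $f(x)-f(y)\le C\dist(x,y)^2$, with $C=0$ if $f$ is geodesically convex. For either curve, its distance $\rho$ from $x$ at time $t_0+t$ satisfies
\[
\rho^p\le t^{p-1}\int_{t_0}^{t_0+t}|u'|^p=t^{p-1}\big(f(x)-f(u(t_0+t))\big)\le Ct^{p-1}\rho^2 .
\]
If $p\le2$ or $C=0$, this forces $\rho=0$ for small $t$. So the curves again agree slightly longer. By continuity they agree on their whole common domain.
\end{proof}

\end{document}
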